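\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{Convenient Encodings of Planar Graphs\\ with Small Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(n,m)$ be the number of unlabeled planar graphs with $n$ nodes and $m$ edges, and let $N=n+m$. For every constant $t$, we encode any such graph in $\log_2P(n,m)+O(N/\log^tN)$ bits so that adjacency, degree, and neighbor queries take $O(1)$ worst-case time. The result holds for all $n$ and $m$, both for simple graphs and for graphs with multiple edges. Encoding and decoding take deterministic linear time. The parameter $t$ may also grow as a small power of $\log N$, in which case a query takes $O(t)$ time. Earlier encodings with constant-time queries are optimal to within $o(n)$ bits, but their method does not bring this term below order $n/\log n$.
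\end{abstract}

\section{Introduction}

An encoding of a graph is \emph{convenient}~\cite{CGHKL} if it can be computed and decoded in linear time, answers adjacency and degree queries in $O(1)$ time, and lists the neighbors of a node in $O(1)$ time each. The encoder chooses how to number the nodes from $1$ to $n$. Using orderly spanning trees, Chiang, Lin, and Lu~\cite{CLL} obtained convenient encodings of an $n$-node $m$-edge planar graph with $2m+2n+o(n)$ bits if the graph is simple, and with $2m+3n+o(m+n)$ bits if it may have multiple edges. This paper replaces both bit counts by the information-theoretic minimum, plus a redundancy that is smaller than $m+n$ by any prescribed power of the logarithm.

\subsection{The encoding}

We treat two cases together. In the \emph{simple case}, $P(n,m)$ counts the simple planar graphs with $n$ nodes and $m$ edges up to isomorphism. In the \emph{multiple case}, it counts those that may have multiple edges but no self-loops. Let $N=n+m$. Theorem~\ref{thm:main} gives, for an absolute constant $c>0$ and every integer $1\le t\le\log^cN$, an encoding with
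\[
\log_2P(n,m)+O\!\left(\frac{N}{\log^tN}\right)
\]
bits and $O(t)$ query time. It is convenient for each constant $t$. In particular, a simple planar graph is stored within $O(n/\log^tn)$ bits of the optimum for the class of all $n$-node planar graphs. By Tutte's count~\cite{Tutte62}, a triangulation takes $n\log_2\frac{256}{27}+O(n/\log^tn)$ bits.

Linear-size encodings of planar graphs go back to Tur\'an~\cite{Turan}. Jacobson~\cite{Jacobson} added navigation, and Munro and Raman~\cite{MR} achieved constant query time. Their bit count was lowered in~\cite{CGHKL,CLL}. He, Kao, and Lu~\cite{HKL} reached the optimal leading term without queries, and Lu~\cite{Lu14} did so in linear time. Castelli Aleardi, Devillers, and Schaeffer~\cite{CDS} supported constant-time navigation in triangulations and triconnected plane graphs with redundancy $O(n\log\log n/\log n)$.

For general planar graphs, the closest results are those of Blelloch and Farzan~\cite{BF} and Lu~\cite{Lu23}. The former support constant-time queries on separable graphs with redundancy $o(n)$. The latter achieves this with deterministic linear-time encoding, simultaneously for many classes of graphs that exclude a minor. Recent work adds further operations with $o(n)$ redundancy~\cite{KM,Meintrup}. These schemes cut the graph into pieces of $O(\log n)$ nodes, store each piece as an index into a table, and pay extra bits for each piece. Their analyses therefore cannot give a redundancy below order $n/\log n$. To our knowledge, no smaller redundancy was known for planar graphs with constant-time queries.

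\subsection{The techniques}

We also cut the graph into pieces, but ours have a large polylogarithmic size and do not fit into a table. P\u{a}tra\c{s}cu's spill-over representation~\cite{Patrascu} can store such a piece with almost no loss, provided that the piece has a description whose validity can be checked locally. The difficulty is that one planar graph has many descriptions. Its parts can be rerooted, reflected, and permuted. The usual canonical forms~\cite{Weinberg} remove this freedom by comparing entire subgraphs, which is not a local test.

We compare only short signatures and allow ties to be broken arbitrarily. The main step, Theorem~\ref{thm:count}, shows that the ties cost only a logarithmic number of bits per piece, at every edge density. Its proof modifies graphs locally, in the spirit of the pattern theorems for random maps and planar graphs~\cite{BGR,MSW}.

The other tools are known. We use Tutte's decomposition~\cite{Tutte66} and the closure bijection of Fusy, Poulalhon, and Schaeffer~\cite{FPS} to describe a piece by a tree. We balance that tree as in tree compression~\cite{GHJLN} and search it as in the range min-max trees of Navarro and Sadakane~\cite{NS}. Our stack programs generalize the strings of multiple parentheses in~\cite{MR,CGHKL,CLL}.

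\subsection{What remains open}

We do not prove that the redundancy is optimal. Our trade-off has the same form as the tight one for rank queries on bit strings~\cite{Patrascu,PV}, but that lower bound does not transfer, because the encoder chooses the node numbers. Whether constant query time is possible with redundancy $N^{1-\Omega(1)}$ remains open. Unlike~\cite{BF,Lu23}, our method is specific to planar graphs.

\subsection{Organization of the paper}

Section~\ref{sec:stack} shows how to store and query a graph that is described by a locally checkable tree. Section~\ref{sec:frames} decomposes planar graphs into frames and describes each frame by a tree. Section~\ref{sec:pres} makes the description nearly unique. Section~\ref{sec:main} gives the encoding.

\section{Stack programs for graphs}\label{sec:stack}

\subsection{Basics}

We use the unit-cost RAM with $\Theta(\log N)$-bit words and assume that $N$ exceeds a suitable constant. Logarithms are binary. Graphs have no self-loops and are counted up to isomorphism. A graph with multiple edges is viewed as a simple graph whose edges carry multiplicities. The multiplicities count toward the number of edges and in the answers to queries. All structural notions refer to the underlying simple graph.

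Fix $1\le t\le\log^cN$, where $c>0$ is a sufficiently small absolute constant, and let
\[
r=\lceil\log N\rceil^{2t+2}.
\]
We write $\poly(r)$ for $r^{O(1)}$. Let $M=1$ in the simple case and $M=r$ in the multiple case. In Sections~\ref{sec:stack}--\ref{sec:pres}, all multiplicities are at most $M$.

A \emph{stack program} operates on six initially empty stacks of nodes. It is a sequence of the following instructions, where $i\ne j$:
\begin{itemize}
\item $\op{new}(i)$ creates a node and pushes it onto stack $i$;
\item $\op{copy}(i,j)$ pushes the top node of stack $i$ onto stack $j$;
\item $\op{pop}(i)$ removes the top entry of stack $i$;
\item $\op{edge}(i,j)$ adds an edge between the top nodes of stacks $i$ and $j$.
\end{itemize}
The program is \emph{legal} if it never uses the top of an empty stack, ends with empty stacks, creates no self-loop, and pushes each node at most seven times. The nodes of the graph that it generates are numbered in order of creation.

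A \emph{local system} is a set of labeled rooted binary trees, called \emph{valid}, with the following properties.
\begin{enumerate}[(L1)]
\item Labels have at most $\log^{1/4}N$ bits, and valid trees have $\poly(r)$ vertices.
\item A tree is valid if and only if its root label is allowed and, at each vertex, the triple consisting of its label and those of its two children is allowed. A missing child has label nil. The allowed labels and triples can be listed in $2^{O(\sqrt{\log N})}$ time.
\item Each label specifies three sequences of $O(1)$ instructions, to be run before, between, and after the two subtrees. In a valid tree they form a legal program, and the label records the stack heights at each of its instructions.
\end{enumerate}

\subsection{Storing a valid tree}

\begin{lemma}\label{lem:store}
Each local system has tables of $2^{O(\log^{3/4}N)}$ bits, computable in $o(N)$ time, with the following property. If $V$ valid trees have the same root label, then any one of them, $T$, can be stored in $\log V+O(\log N)$ bits. Encoding and decoding take $O(|T|)$ time. In the graph generated by $T$, it takes $O(t)$ time to test adjacency, to compute a degree, and to find the other end of the $j$-th edge at a node.
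\end{lemma}

\begin{proof}
Let $h_i(p)$ be the height of stack $i$ after the $p$-th instruction. A \emph{measure} is one of the following $O(1)$ functions of $p$, where a restricted function equals $\infty$ at all other instructions:
\begin{itemize}
\item $h_i$;
\item $h_i$ restricted to the copies from stack $i$;
\item $h_i$ restricted to the edge instructions that involve stack $i$;
\item $h_i+h_j$ restricted to the edge instructions between stacks $i$ and $j$;
\item $0$ restricted to the $\op{new}$ instructions.
\end{itemize}

\paragraph{Step 1: splitting.}
Let $T_u$ be the subtree rooted at $u$. A \emph{cluster} $C$ is either a subtree $T_u$ or a set $T_u-T_v$, where the \emph{hole} $v$ is a descendant of $u$. To split a nonempty $C$, remove the lowest vertex $z$ with $|C\cap T_z|>|C|/2$. If $C$ has a hole, choose $z$ only among the ancestors of the hole. What remains are the cluster $T_u-T_z$ and the intersections of $C$ with the two subtrees of $z$. Each has size at most $|C|/2$, except possibly for one without a hole when $C$ has a hole. Thus two rounds of splitting halve the size.

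The vertex $z$ is an ancestor of the hole or, if there is none, of the middle vertex of $C$ in preorder. Binary search with level-ancestor queries~\cite{BFC} finds it in $O(1+\log|C|)$ time. Since sizes decrease geometrically, all splits take $O(|T|)$ time.

A cluster contributes one string of instructions, or two if it has a hole. Its \emph{type} consists of its size and the labels of $u$ and $v$, and, for each string, the length, the minimum of each measure, and the number of positions attaining it. Its \emph{rule} records the first $\lceil\frac18\log\log N\rceil$ rounds of splitting: their shape, the labels of the removed vertices, and the types of the remaining nonempty clusters, called its \emph{parts}. There are at most $\log^{1/4}N$ parts, so a rule has $O(\sqrt{\log N})$ bits. The resulting hierarchy of clusters has depth $O(\log r/\log\log N)=O(t)$.

Let $V(A)$ be the number of clusters of type $A$ in which all triples are allowed. The splits depend only on sizes. Hence replacing a part by any such cluster of the same type changes neither the rule nor the type of the whole. It follows that $V(A)=\sum_\pi\prod_iV(A_i)$, where $\pi$ ranges over the rules of type $A$ and the $A_i$ are the types of the parts of $\pi$. Whether a string is a rule of type $A$ can be checked from the string and the smaller types. We discard types with $V(A)=0$.

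\paragraph{Step 2: storing.}
This step adapts the spill-over representation of~\cite{Patrascu}. Let $Q=2^{O(\sqrt{\log N})}$ be the number of rules times the bound on $|T|$. We represent a cluster of type $A$ by $\mu(A)$ \emph{memory} bits and a \emph{spill} in $\{0,\dots,K(A)-1\}$. We maintain that $K(A)\le3Q$, and that $K(A)\ge Q$ if $\mu(A)>0$. For the rules $\pi$ of type $A$, let
\[
\mu_\pi=\sum_i\mu(A_i),\quad K_\pi=\prod_iK(A_i),\quad Z=\sum_\pi K_\pi2^{\mu_\pi},\quad \mu(A)=\max\{0,\lfloor\log(Z/Q)\rfloor\}.
\]
If $\mu_\pi>0$, then $K_\pi\ge Q$. Therefore $\mu_\pi\le\mu(A)$ for every $\pi$.

Allot to $\pi$ an interval of $\lceil K_\pi2^{\mu_\pi-\mu(A)}\rceil$ spill values, and let $K(A)$ be their total number. The memories of the parts fill the first $\mu_\pi$ bits. The spills of the parts form one integer below $K_\pi$. Its $\mu(A)-\mu_\pi$ low-order bits fill the remaining memory, and its high-order bits select a value in the interval.

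The invariants are preserved. No rounding occurs if $\mu(A)=0$, and otherwise $Z/2^{\mu(A)}\ge Q$. Thus $2^{\mu(A)}K(A)\le(1+1/|T|)Z$. By induction, the type $A$ of $T$ satisfies $2^{\mu(A)}K(A)\le(1+1/|T|)^{|T|}V(A)\le eV$. We store this type and the spill of $T$ in $O(\log N)$ bits, followed by the memory.

Since $\log K_\pi=O(\log^{3/4}N)$, one memory access and $O(1)$ table lookups lead from a cluster to its rule and to the type, spill, and address of any part. Building or expanding the whole representation takes $O(|T|)$ time.

\paragraph{Step 3: searching.}
A string of a cluster is a concatenation of strings of its parts and explicit instructions. The rule gives the lengths, minima, and counts of these segments. A table indexed by a rule and $O(1)$ integers of $O(\log r)$ bits can therefore summarize any run of consecutive segments and select the segment in which a search continues. Any interval of the program consists of $O(t)$ runs. So in $O(t)$ time we can read an instruction and, for any measure, compute
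\begin{itemize}
\item its minimum on an interval and the number of positions attaining it;
\item the $j$-th of these positions;
\item the nearest position on either side of $p$ where it is below a given value.
\end{itemize}

\paragraph{Step 4: answering queries.}
The last measure translates between node numbers and $\op{new}$ instructions. Searching for the nearest smaller values of $h_i$ gives the push and the pop of the top entry of stack $i$ at any position, and so the \emph{life} of that entry. If the entry is at height $h$, then $h_i\ge h$ throughout its life, with equality exactly when it is on top. The copies and edges that use it can thus be counted and selected as minima. By following copies we find the at most seven entries of a node, and also the node of any entry. This answers degree and neighbor queries.

For adjacency, take an entry of each node, at heights $h$ and $h'$ of different stacks $i$ and $j$. On the intersection of their lives, $h_i\ge h$ and $h_j\ge h'$. Hence an edge instruction joins the two entries if and only if the fourth measure has minimum $h+h'$ there. There are $O(1)$ pairs of entries to try.
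\end{proof}

\section{Frames for planar graphs}\label{sec:frames}

\subsection{Bridges}

A \emph{frame} is $K_2$, a cycle, or a 3-connected simple planar graph.

\begin{fact}[see~\cite{Tutte66,HT}]\label{fact:tutte}
Every 2-connected graph with at least three nodes arises in exactly one way by gluing cycles and 3-connected graphs along edges in a tree-like fashion and deleting some glued edges, such that no deleted edge lies in exactly two of these graphs that are both cycles. The decomposition is computable in linear time.
\end{fact}

By the frames of a planar graph we mean those given by Fact~\ref{fact:tutte} for its blocks.

A \emph{bridge} is a connected planar graph $X$ with one or two distinguished nodes, its \emph{poles}, whose removal leaves a nonempty connected graph. We call it a 1-bridge or a 2-bridge accordingly. The poles of a 2-bridge must be nonadjacent, and $X$ must stay planar when they are joined by a \emph{pole edge}. Let $X^+$ be $X$ with its pole edge, if any. The \emph{size} of $X$ is the number of nodes other than poles.

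Bridges can be assembled recursively. Take a frame $F$ with one pole or, if $F\ne K_2$, with two adjacent poles. The \emph{sites} of $F$ are its nodes other than the poles and its edges other than the pole edge. Give each edge site a multiplicity in $\{0,\dots,M\}$. Then attach \emph{children} by their poles: any number of 1-bridges at each node site, and any number of 2-bridges at each edge site.

The \emph{reach} of a 2-bridge at a pole $v$ is one plus the largest reach at $v$ of a child having $v$ as a pole, where an empty maximum is $0$. We impose two conditions at every level.
\begin{enumerate}[(T1)]
\item An edge site of multiplicity $0$ lies in at least two frames other than $K_2$, among $F$ and the frames of the children attached there. If it lies in exactly two, they are not both cycles.
\item Suppose $v$ is the only pole. If $F=K_2$, then either its edge has no child or two children attain the largest reach at $v$. If $F\ne K_2$, assign to each edge of $F$ at $v$ the largest reach at $v$ of its children. Then two edges attain the maximum.
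\end{enumerate}

\begin{lemma}\label{lem:assembly}
Every bridge has exactly one assembly satisfying {\rm(T1)} and {\rm(T2)}. It is computable in linear time.
\end{lemma}

\begin{proof}
The poles lie in a single block of $X^+$. If that block is an edge, it must be the frame. Otherwise consider the incidence tree of the frames of the block and their edges. Condition (T1) is the condition of Fact~\ref{fact:tutte}, so an assembly amounts to rooting this tree. For a 2-bridge, the pole edge lies in only one frame, because removing the poles leaves a connected graph. That frame is $F$.

For a 1-bridge, the frames and edges containing $v$ form a subtree, all of whose leaves correspond to edges. This subtree has even diameter and hence a unique center. Condition (T2) says that $F$ is this center, where an edge is regarded as the frame $K_2$.

In both cases the children are the components of $X-V(F)$ with their attachments, and we proceed by induction. The decomposition of Fact~\ref{fact:tutte} is computed only once for each block.
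\end{proof}

\begin{lemma}\label{lem:chain}
Each sequence of 1-bridges with total size $k$ and $l$ edges can be turned into a connected planar graph with $k+1$ nodes and $l$ edges, such that at most $(k+1)^2$ sequences give the same graph.
\end{lemma}

\begin{proof}
Fix a neighbor of the pole in each bridge, and identify it with the pole of the next bridge. Mark the first pole and the last fixed neighbor. The unique shortest path $v_1,v_2,\dots$ between the marks visits the poles in order. The bridges from the $i$-th onward consist of $v_i$ and the component containing $v_{i+1}$ after $v_i$ is removed. So the marks determine the sequence.
\end{proof}

\subsection{Trees for frames}

A \emph{dart} is a directed edge. A \emph{rotation} $\rho$ of a frame maps each dart to the next dart with the same tail in a planar embedding. A cycle or $K_2$ has one rotation. By Whitney's theorem, a 3-connected frame has two, which are inverse to each other. A \emph{start} of a frame is a dart together with a rotation. Only the identity automorphism fixes a start. A \emph{start of a bridge} is a start of its frame whose dart leaves a pole, called the \emph{first pole}, and runs along the pole edge if there is one.

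The \emph{radial graph} of a plane graph has a black node for each node, a white node for each face, and an edge for each incidence. Its faces are quadrangles, one for each edge of the original graph. A quadrangulation of the sphere or of a hexagon is \emph{irreducible} if it has at least four faces and every 4-cycle bounds a face.

Consider a plane tree in which each node has degree three, counting dangling half-edges called \emph{stems}. Its \emph{closure} is obtained as follows. Go around the outer face in a fixed direction. Whenever a stem comes directly after three full edges, extend it to close a quadrangle with them. When this is no longer possible, join the remaining stems to a surrounding hexagon in the unique way that makes all inner faces quadrangles.

\begin{fact}[see~{\cite[Theorems 1.1 and 3.1, Section 4]{FPS}}]\label{fact:fps}
The radial graph gives a bijection between 3-connected plane graphs and bicolored irreducible quadrangulations of the sphere. Closure is a bijection between the above trees and irreducible quadrangulations of a hexagon. The tree can be recovered from its closure in linear time.
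\end{fact}

Let $F$ be a 3-connected frame with a start whose dart goes from $v$ to $u$. Let $f$ and $g$ be the faces at $uv$. Deleting the edge $vf$ from the radial graph merges two quadrangles into a hexagon
\[
(h_0,h_1,\dots,h_6)=(u,f,u',g',v,g,u).
\]
The rotation decides which face is $f$: we choose it so that $h_0,\dots,h_6$ appear in this order when the inner side of the hexagon is traversed in the fixed direction. By Fact~\ref{fact:fps}, the resulting quadrangulation of the hexagon is the closure of a unique tree. As $u$ has degree at least three, some stem ends at $u$. We root the tree at the one next to the edge $gu$.

The closure of a rooted tree can be drawn by the following \emph{walk}.
\begin{enumerate}[Step 1.]
\item Put $h_0,\dots,h_6$ at positions $0,\dots,6$ of a list, and join the root stem to $h_6$.
\item Traverse the tree depth first. Append a node to the list on first reaching it and on each return from one of its subtrees.
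\item On meeting a stem, let $w_1,w_2,w_3,w_4$ be the last four entries, so that $w_4$ is the current node. Join the stem to $w_1$, record the quadrangle $w_1w_2w_3w_4$, and delete the entries $w_2$ and $w_3$.
\item At the end, record the four remaining entries as the last quadrangle.
\end{enumerate}
By induction, passing a stem or a subtree shortens the list by two. So four entries do remain, and a node first appended at position $i$ occupies only the positions $i$, $i-2$, and $i-4$. Consequently:
\begin{equation}\label{eq:low}
\parbox{0.85\textwidth}{If one node of a recorded quadrangle occupies only positions at most $i$, then all four occupy only positions at most $i+7$.}
\end{equation}
Call the white neighbors of $v$ and the black neighbors of $f$ \emph{flagged}.

\begin{lemma}\label{lem:walk}
The above construction is a bijection between 3-connected frames with a start and rooted binary trees whose walks satisfy the following conditions.
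\begin{enumerate}[\rm(F1)]
\item The list has at least four entries whenever a stem is met.
\item No stem other than the root stem is joined to the initial entry $h_6$.
\item No tree edge or stem joins two flagged nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
The list holds the traversed part of the boundary of the one unfinished face. A walk satisfying (F1) thus draws a quadrangulation of the hexagon. The stems that it joins to tree nodes are closed exactly as in the closure, and the others are joined to the hexagon with all faces quadrangles. Hence the drawing is the closure. Conversely, start at any stem that the closure joins to the hexagon. Each later stem forms a quadrangle with the last three edges of the traversed boundary. So the walk satisfies (F1) and redraws the closure.

Condition (F2) selects the stem at $u$ next to $gu$. Restoring the edge $vf$ creates one 4-cycle for each path of length three from $v$ to $f$. The result is irreducible if and only if the only such paths are the two along the hexagon, which is (F3). Now apply Fact~\ref{fact:fps}.
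\end{proof}

The \emph{tree} of a 3-connected frame with a start is the one in Lemma~\ref{lem:walk}. The tree of a cycle or of $K_2$ is a path listing its sites in the direction of the start.

\begin{lemma}\label{lem:program}
Let the poles of a frame $F$ be on top of distinct stacks, and fix a start. Using $O(1)$ instructions per vertex of its tree, one can create the other nodes of $F$, visit each site at a moment when its nodes are on top of distinct stacks, and restore all stacks. No pole is pushed, and each other node is pushed at most seven times.
\end{lemma}

\begin{proof}
For a cycle or $K_2$, create the nodes in order, alternately on two free stacks. Pop each one after visiting its edges.

For a 3-connected frame, reserve one stack for each of $v,u,u'$. Create those that are not poles, and visit them and the edges $vu$ and $vu'$ if they are sites. A fourth stack holds the black tree nodes on the path to the current node. They are created and visited there. A fifth stack holds the black tree nodes in the list.

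When a quadrangle is recorded, move its later black node, if it is a tree node, from the fifth stack to the sixth. Both black nodes are now on top of distinct stacks, so we visit their edge. Undo the push onto the sixth stack. Then bring the fifth stack up to date, copying the current node again from the fourth if it is black. A black tree node is pushed once onto the fourth stack and at most three times onto each of the last two.
\end{proof}

The start thereby determines an order of the sites and an order of the two ends of each edge site.

\section{Presentations for planar graphs}\label{sec:pres}

\subsection{Definitions}

For sufficiently large absolute constants $C_0$ and $C_1$, let
\[
s=\lceil C_0\log r\rceil,\qquad D=2s^2,\qquad \sigma=s^{C_1}.
\]
We choose $c$ last, so that the bounds $s^{O(1)}$ below are at most $\log^{1/4}N$. A frame is \emph{wide} if it has more than $\sigma^2$ nodes, and \emph{narrow} otherwise. These terms also apply to a bridge with that frame.

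Let $(d_1,\rho)$ be a start of a wide 3-connected frame $F$. Search the darts breadth first from $d_1$, using two moves: first applying $\rho$, then reversing the dart. The first $\sigma$ darts $d_1,\dots,d_\sigma$ form the \emph{exploration} of the start. It is \emph{tame} if every node equal or adjacent to the tail of some $d_i$ has degree at most $D$ in $F$. The \emph{view} of a dart $d$ lists the degrees in $F$ of the heads of $d,\rho d,\rho^2d,\dots$, once around its tail. The \emph{signature} of the start consists of the search tree with its moves and the views of $d_1,\dots,d_\sigma$.

A bridge is \emph{crowded} in each of the following situations:
\begin{itemize}
\item it is narrow and has more than $D\sigma^2$ children;
\item its frame is a wide cycle;
\item its frame is wide and 3-connected, and one of its starts has an exploration that is not tame.
\end{itemize}
A bridge is \emph{small} if its size is at most $s$, and \emph{large} otherwise. A \emph{source} is a large bridge without large children. Wide bridges and crowded bridges are large.

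We define recursively the \emph{presentations} of a bridge $X$. Each presentation also gives $X$ a \emph{key} and declares whether $X$ is \emph{symmetric}. Suppose that the children of $X$ have been presented, and consider a start of $X$. A child has \emph{direction} $0$ if it is symmetric or a 1-bridge. Otherwise its direction is $+$ or $-$, according to whether its first pole is the first or the second end of its site.

If $X$ is narrow and not crowded, the \emph{code} of the start consists of the number of poles, the kind and tree of the frame, the multiplicities, and, for each site, the sorted list of the (key, direction) pairs of its children.

A presentation of $X$ is a string giving the number of poles, the kind and tree of the frame for one start, the multiplicities, and, for each site, a list of the presentations and directions of its children. It must obey two rules.
\begin{enumerate}[(P1)]
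\item Each list is sorted by (key, direction).
\item If $X$ is not crowded, its start has the least code when $X$ is narrow, and the least signature when $X$ is wide.
\end{enumerate}
Ties are broken arbitrarily. The bridge is symmetric if it is a narrow uncrowded 2-bridge, its large children have distinct keys, and the least code is attained at both poles.

If $X$ has a large child, its key is the least key of a large child. Otherwise its key is a fixed symbol if $X$ is crowded, the signature of its start if $X$ is wide and uncrowded, and the code of its start if $X$ is narrow and uncrowded. The key of a small bridge or of a narrow uncrowded source determines its presentation. Keys are only inherited above the sources, so all keys and codes have $s^{O(1)}$ bits.

A presentation of a graph without isolated nodes is a sequence of presented 1-bridges whose disjoint union is the graph. From a presentation we build a graph by attaching each child according to its direction, treating $0$ as $+$.

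\begin{lemma}\label{lem:exist}
Every planar graph with at most $r$ nodes and no isolated node is isomorphic to the graph built from some presentation. Given tables computable in $o(N)$ time, the presentation and the isomorphism can be found in linear time.
\end{lemma}

\begin{proof}
In each component take as pole a node that is not a cut node. Apply Lemma~\ref{lem:assembly}, and choose starts and orders bottom up to satisfy (P1) and (P2). If a bridge is symmetric, its code and the presentations of its large children determine its presentation. Optimal starts at either pole therefore give the same presentation. In a top-down pass, we take for each symmetric child an optimal start at the first end of its site. This yields the isomorphism.

A code fits into $o(\log N)$ bits, so a table gives the optimal starts from the code of any one start. For a wide frame, all signatures are computed, or crowding is detected, in $O(D^3\sigma)=O(\sigma^2)$ time. The lists are sorted in linear time by packed sorting~\cite{AH}, which applies because a word is longer than a key by a factor exceeding $\log^2r$.
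\end{proof}

\subsection{Checking a presentation locally}

\begin{lemma}\label{lem:local}
There is a local system whose valid trees correspond bijectively to the presentations of graphs with at most $r$ nodes. Each tree generates the graph built from its presentation, records the numbers of nodes and edges in its root label, and is computable in linear time.
\end{lemma}

\begin{proof}
Begin with a path having one vertex for each component. This vertex creates and finally pops the pole, and carries the tree of the component's frame. At each visit to a site in Lemma~\ref{lem:program}, attach a path with one vertex for each unit of multiplicity and one for each child. The former run an $\op{edge}$ instruction. The latter carry the trees of the children, which are run with their poles on the current stacks. Adding $O(1)$ vertices per vertex keeps the tree binary. By Lemma~\ref{lem:program}, the program is legal and generates the right graph.

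The label of a vertex has four groups of fields.
\begin{enumerate}
\item Fields passed down: its role, the kind of its frame, whether the bridge is wide or crowded, and the stacks of the poles.
\item Fields passed along the traversal, with values on entry and on exit: the stack heights, a counter that numbers the nodes of the walk, the length of the walk's list, and a \emph{window}. The window holds the numbers and flags of the nodes at the first $O(\sigma^2)$ positions of the list. A tree node also carries its own number and flag.
\item Fields passed up: the numbers of nodes, edges, frame nodes, and children; the least key of a large child; and the two largest values in (T2) at each pole. On the path of a site, they also include the key, direction, and frame kind of the next child. The root of a frame's tree carries the key, the reaches, and the symmetry of its bridge.
\item A \emph{dossier}, copied to all vertices belonging to one frame.
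\end{enumerate}
Apart from the flags, the dossier, and the claims of being wide or crowded, each field is given by a recurrence between a vertex and its children.

The window shows when a stem is joined to the hexagon, so the flag of a tree node is checked against its own stems. A flagged node occupies only positions at most $11$, which lie in the window. Thus (F1)--(F3) can be checked locally. The window also identifies the edge sites at the poles. So (T1), (T2), and (P1) can be checked, as can wideness and the first two kinds of crowding.

For a narrow uncrowded bridge, the dossier is the code of its start. Each vertex records its place in this code and compares its own data with it. The codes of all other starts are functions of the dossier.

For a wide 3-connected frame, fix a procedure that begins at the given start and computes the signatures of all starts of the bridge. It moves between darts by rotation and reversal, and stops early if it finds $D+1$ edges at one node. It stops early exactly when the bridge is crowded. The quadrangle of an edge names its ends and its two faces, so the procedure can work by reading quadrangles. It reads $O(D^3\sigma)=O(\sigma^2)$ of them, each sharing a node with the hexagon or with one read earlier. The two quadrangles merged into the hexagon are known in advance. The dossier is the set of the others, written with node numbers. By~\eqref{eq:low}, they all lie in the window.

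A vertex that records a quadrangle can therefore test whether it belongs to the dossier. The number of hits is passed up and must equal the size of the dossier. The root reruns the procedure on the dossier and checks that it reads exactly this set. These checks force the dossier to be the true one. In all other cases the dossier is empty.

The root of each frame's tree can now check the claim of crowding and (P2), and compute the key and the symmetry. By Lemmas~\ref{lem:assembly} and~\ref{lem:walk}, each valid tree describes a presentation, and that presentation forces all of its labels. Labels have $s^{O(1)}$ bits, so the allowed triples can be listed by brute force. Computing the labels takes $O(1)$ table lookups per vertex, plus $O(\sigma^2)$ time for each wide frame.
\end{proof}

\subsection{Counting presentations}

Order the bridges of a presentation in preorder. A \emph{repeat} is a source with the same key as an earlier source. A \emph{duplicate} is a large child with the same key as an earlier child of the same bridge. A bridge is \emph{special} if it is crowded, or is wide with two starts of equal signature, or is a repeat.

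For a presentation $\Pi$, let $U(\Pi)$ list in preorder, each with its start, the bridges that are special, are duplicates, or have a duplicate child.

\begin{lemma}\label{lem:unique}
If $\Pi$ has $j$ special bridges, then $U(\Pi)$ has at most $3j$ entries. Suppose that an isomorphism $\varphi$ between the graphs built from $\Pi$ and $\Pi'$ preserves the order and the poles of the components, and maps $U(\Pi)$ to $U(\Pi')$ entry by entry. Then $\Pi=\Pi'$.
\end{lemma}

\begin{proof}
From a large bridge, descend repeatedly to the first large child of least key. This leads to a source with the same key. The source reached from a duplicate is a repeat. A descent never enters a duplicate, so distinct duplicates lead to distinct repeats. The first claim follows.

By Lemma~\ref{lem:assembly}, $\varphi$ maps bridges to bridges. We show by induction on size that $X$ and $\varphi(X)$ have the same presentation, and that $\varphi$ preserves the first pole unless $X$ is symmetric. By the induction hypothesis, $\varphi$ preserves the keys of the children, and also their directions with respect to corresponding starts.

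Suppose that $X$ is narrow and not in $U(\Pi)$. Corresponding starts have equal codes, so the two chosen starts have the same least code. The large children have distinct keys, so this code determines the presentation. If $X$ is not symmetric, all optimal starts are at one pole, which $\varphi$ preserves.

Otherwise $\varphi$ maps the start of $X$ to that of $\varphi(X)$. This holds by assumption if $X$ is in $U(\Pi)$, and by the uniqueness of the least signature if not. The sites then correspond, and (P1) fixes each list up to the order of children with equal keys. Small children with equal keys have equal presentations. Among large ones all but the first are duplicates, so $U(\Pi)$ fixes their order.
\end{proof}

For $x,y>0$, give a graph with $k$ nodes and $l$ edges the \emph{weight} $x^ky^l$. A presentation has the weight of its graph, and the weight of a set is the sum over its members. Let $\hat y=y+y^2+\dots+y^M$. Adding an edge with every possible multiplicity multiplies a weight by $\hat y$.

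Let $b(k,l)$ be the number of 1-bridges of size $k$ with $l$ edges. For an absolute constant $\gamma>0$, supplied by Lemma~\ref{lem:weights}, call $(x,y)$ \emph{admissible} if
\begin{enumerate}[(W1)]
\item $b(k,l)\,x^ky^l\le1$ for all $k\le2r$ and all $l$;
\item $x\le1$, $y\ge\gamma$, $\hat y\le r$, and $x\hat y^3\ge\gamma$; moreover, $y\le1$ in the multiple case.
\end{enumerate}
Fix an admissible pair. Then $x$, $y$, and their inverses are at most $\poly(r)$. Every connected planar graph with at least two nodes is a 1-bridge for some choice of pole. So by (W1),
\begin{equation}\label{eq:total}
\text{the connected planar graphs with at most $2r$ nodes have weight $\poly(r)$.}
\end{equation}

\begin{lemma}\label{lem:rare}
Each of the following sets of connected planar graphs with at most $r$ nodes has weight at most $\poly(r)\,2^{-\Omega(s)}$, where the implied constants do not depend on $C_0$:
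\begin{enumerate}[\rm(a)]
\item those with a node that has more than $D$ neighbors;
\item those with a frame that is a wide cycle;
\item those with a wide 3-connected frame in which two different starts have tame explorations and equal signatures;
\item for any fixed $\nu$, those with a wide 3-connected frame in which some start has a tame exploration and signature $\nu$;
\item any single graph with more than $s$ nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a)--(d), we enlarge each graph in many ways to graphs with at most $2r$ nodes. New edges receive all possible multiplicities. We show that the enlarged graph and a little extra information determine the original graph and all choices made. The bound then follows from~\eqref{eq:total}. Marking a node, a frame, or a start costs a factor $\poly(r)$.

\paragraph{Part (a).}
Fix an embedding and a node $v$ with more than $2s^2$ neighbors. For $S\subseteq\{1,\dots,s\}$, divide the neighbors into $j=|S|+3$ consecutive groups of increasing sizes: the elements of $S$, then $s+1$ and $s+2$, and then the rest. Move the edges between $v$ and the $i$-th group to a new node $v_i$. With indices modulo $j$, join $v_i$ to $v$, to $v_{i+1}$, and to the first node of group $i+1$. This preserves planarity and adds $j$ nodes and $3j$ edges.

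Once $v$ is marked, the degrees of its neighbors reveal $S$ and the order of the $v_i$. They thereby identify the new edges, and the operation can be undone. Summing over all choices multiplies the weight by at least $\gamma^3(1+\gamma)^s$.

\paragraph{Part (b).}
Draw the graph with all nodes of the cycle on one face. Add a node in that face, adjacent to any nonempty subset of them. Marking the new node, the frame, and a start determines everything. The weight is multiplied by at least $x((1+\gamma)^s-1)$.

\paragraph{Part (c).}
Fix the frame $F$ and the two starts, with explorations $(d_i)$ and $(d'_i)$ and rotations $\rho$ and $\rho'$. The darts $d_i$ and $d'_i$ are reached by the same moves, and the moves are invertible. Hence $(d_i,\rho)\ne(d'_i,\rho')$ for every $i$.

For a face $f$ of $F$, let $i(f)$ be the first time $i$, if any, at which $f$ contains the tail of $d_i$ or of $d'_i$. The \emph{zone} of $f$ consists of these two tails and their neighbors. The explorations have at least $\sigma/D$ different tails. Any $k$ nodes of $F$ lie on at least $k/2$ faces, since their incidences with faces form a planar bipartite graph with at least $3k$ edges. Thus at least $\sigma/(2D)-2D$ faces have $i(f)>1$. By tameness, each zone meets $D^{O(1)}$ others. We can therefore fix $g\ge\sigma/D^{O(1)}$ faces with $i(f)>1$ and pairwise disjoint zones.

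Let $f$ be one of them and $i=i(f)$. Exchanging the explorations if necessary, let the tail $p$ of $d_i$ lie on $f$. Let $q$ and $q'$ be the neighbors of $p$ on $f$. The \emph{gadget} of $f$ consists of three new nodes inside $f$:
\[
z_1\text{ adjacent to }p,q,q';\qquad z_2\text{ adjacent to }p,q,z_1;\qquad z_3\text{ adjacent to }p,z_1,z_2.
\]
The enlarged frame is 3-connected and planar, so it is a frame of the enlarged graph. The degrees of $p,q,q'$ grow by $3,2,1$, respectively. The gadget multiplies the weight by $(x\hat y^3)^3\ge\gamma^3$.

We claim that the gadget makes the views of $d_i$ and $d'_i$ differ. If the tail of $d'_i$ is not $p$, the two views get different lengths. Suppose that it is $p$. Each of the two darts is the first with tail $p$ in its exploration, and so is the reverse of an earlier dart. Their heads are therefore not on $f$. Hence $q$ and $q'$ occupy consecutive places in each view, without wrapping around. Let these be $k,k+1$ in the first view and $k',k'+1$ in the second.
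\begin{itemize}
\item If $k\ne k'$, then entry $\min\{k,k'\}$ grows in one view and is unchanged in the other.
\item If $k=k'$, then $\rho\ne\rho'$, as otherwise $d_i=d'_i$. Entry $k$ thus belongs to $q$ in one view and to $q'$ in the other, and it grows by different amounts.
\end{itemize}
This proves the claim. Since the zones are disjoint, other gadgets do not affect these two views.

Insert the gadgets of any $s$ of the $g$ faces. Given the marked frame and starts, we remove them one at a time as follows. Let $i$ be the least $i(f)$ among the remaining gadgets. No tail before time $i$ is adjacent to a gadget, so the first $i$ darts of both explorations are as in $F$. By the claim, the views differ at some first time $i_0\le i$. As they agree in $F$, some gadget is attached to a current tail or to a neighbor of one. All nodes involved have degree at most $D+3$, so one of $D^{O(1)}$ choices identifies this gadget. Delete it and repeat.

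In the end we have recovered the original graph, the $s$ faces, and the multiplicities. The set in (c) therefore has weight at most
\[
\poly(r)\,D^{O(s)}\gamma^{-3s}\Big/\binom gs\ \le\ \poly(r)\left(\frac{s\,D^{O(1)}}{\gamma^3\sigma}\right)^{s}.
\]
This is at most $\poly(r)\,2^{-s}$ if $C_1$ is large enough.

\paragraph{Part (d).}
Argue as in (c) with one exploration, comparing its views with those in $\nu$. The gadget of $f$ changes the length of the view at time $i(f)$.

\paragraph{Part (e).}
A connected planar graph with $k$ nodes weighs at most as much as a simple $k$-node tree if $y\le1$. If $y>1$, we are in the simple case, and it weighs at most as much as a $k$-node triangulation. There are $2^{\Omega(k)}$ graphs of each kind, and by (W1) each kind has total weight at most $1$.
\end{proof}

\begin{theorem}\label{thm:count}
For every admissible pair, the presentations of graphs with at most $r$ nodes have total weight $\poly(r)$.
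\end{theorem}

\begin{proof}
Consider a presentation $\Pi$ with $j$ special bridges. A \emph{stub} is a single edge in place of a 1-bridge, and $K_4$ minus the pole edge in place of a 2-bridge. The \emph{remnant} of a special bridge $X$ is $X^+$ with each maximal special bridge properly inside it replaced by a stub. The \emph{top remnant} is the sequence of components with each maximal special bridge replaced by a stub.

Stubs preserve (T1). So the frame of $X$, unless it is $K_2$, is a frame of its remnant. Moreover, each child or stub still gives each of its poles a neighbor of its own.

The $j+1$ remnants determine $\Pi$ up to $\poly(r)^j$ choices. Indeed, that many choices specify which remnant replaces which stub, with its poles, and specify $U(\Pi)$. Lemma~\ref{lem:unique} then applies. The weight of $\Pi$ is at most $\poly(r)^j$ times the product of the weights of the remnants.

By Lemma~\ref{lem:chain}, statement~\eqref{eq:total}, and $x\le1$, the possible top remnants have weight $\poly(r)$. The remnant of a crowded bridge lies in set (a) or (b) of Lemma~\ref{lem:rare}. The remnant of an uncrowded wide bridge with two equal signatures lies in set (c).

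Every other special bridge $X$ is an uncrowded repeat. The first source with the key of $X$ is not a repeat and has no large child. It thus appears intact in the top remnant or in a remnant of the preceding kinds. Given those remnants, $\poly(r)$ choices locate this source and its start. If $X$ is wide, this fixes its signature, and its remnant lies in a set (d). If $X$ is narrow, it is isomorphic to that source, and (e) applies.

Summing over the remnants in this order bounds the total weight by
\[
\poly(r)\sum_{j\ge0}\left(\poly(r)\,2^{-\Omega(s)}\right)^j.
\]
The implied constants do not depend on $C_0$. For large $C_0$, the ratio is at most $1/2$.
\end{proof}

\section{Convenient encodings for planar graphs}\label{sec:main}

We first choose the weights to fit $n$ and $m$. They are used only in the analysis. The case $m=0$ is trivial, so assume that $m\ge1$ and $P(n,m)\ge1$.

\begin{lemma}\label{lem:weights}
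There is an admissible pair $(x,y)=(2^{-\alpha},2^{-\beta})$ with
\[
\alpha n+\beta m\le\log P(n,m)+O(N/r).
\]
\end{lemma}

\begin{proof}
Let $L=\log r$ in the simple case and $L=0$ in the multiple case. Let $\Lambda$ be the minimum of $\alpha(n-1)+\beta m$ subject to $\alpha\ge0$, $\beta\ge-L$, and
\[
\alpha k+\beta l\ge\log b(k,l)\qquad\text{for all $k\le2r$ and all $l$ with $b(k,l)>0$.}
\]
Take an optimal solution. It satisfies (W1), $x\le1$, and $\hat y\le r$, and also $y\le1$ in the multiple case.

By Tur\'an's encoding~\cite{Turan}, $b(k,l)\le2^{Cl}$ for an absolute constant $C$. So $(0,C)$ is feasible, which gives $\beta\le C$ and $\hat y\ge y\ge2^{-C}$. If $\alpha=0$, then $x\hat y^3\ge2^{-3C}$. Otherwise the constraint for some $(k,l)$ is tight. There are $2^{O(k)}$ simple 1-bridges of size $k$, each with between $k$ and $3k$ edges. Thus
\[
1=b(k,l)\,x^ky^l\le2^{O(k)}\,x^k\max\{\hat y,\hat y^3\}^k,
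\]
and again $x\hat y^3=\Omega(1)$. This proves (W2).

By linear programming duality, $\Lambda$ is the maximum of $\sum z_{kl}\log b(k,l)-Lw$ over nonnegative $z_{kl}$ and $w$ with $\sum kz_{kl}\le n-1$ and $\sum lz_{kl}+w=m$. Some optimal solution has at most two nonzero $z_{kl}$. Form all sequences that contain, in a fixed order of the pairs $(k,l)$, exactly $\lfloor z_{kl}\rfloor$ bridges of size $k$ with $l$ edges. There are at least $2^{\Lambda+Lw-O(rM)}$ of them. Apply Lemma~\ref{lem:chain} and add isolated nodes. At the cost of a factor $n^2$, we obtain distinct $n$-node graphs with $m-w'$ edges, where $w\le w'\le w+O(rM)$.

Add $w'$ edges to each graph. In the simple case, this can be done while keeping it simple and planar. Each result then arises from at most $\binom m{w'}\le r^{w'}(1+1/r)^m$ graphs. In the multiple case, add all $w'$ edges between one pair of nodes, preserving planarity. Each result then arises from at most $n^2$ graphs. In both cases,
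\[
\log P(n,m)\ge\Lambda-O(m/r+rM\log r+\log N).
\]
Since $r=N^{o(1)}$ and $\alpha=O(\log r)$, the lemma follows.
\end{proof}

\begin{fact}[see~\cite{Frederickson,KMS}]\label{fact:division}
In linear time, the edges of an $n$-node simple planar graph can be partitioned into $O(1+n/r)$ regions of at most $r$ nodes each, such that the nodes lying in more than one region have $O(n/\sqrt r)$ occurrences in total.
\end{fact}

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds in both the simple and the multiple case. Let $G$ be an $n$-node $m$-edge planar graph without self-loops, let $N=n+m$, and let $t$ be an integer with $1\le t\le\log^cN$. Then $G$ has an encoding with
\[
\log P(n,m)+O(N/\log^tN)
\]
bits, including all tables, that can be computed and decoded in deterministic $O(N)$ time. Adjacency and degree queries take $O(t)$ time, and neighbors are listed in $O(t)$ time each. In particular, the encoding is convenient for every constant $t$.
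\end{theorem}

\begin{proof}
Apply Fact~\ref{fact:division} to the underlying simple graph. A \emph{boundary node} is a node that lies in several regions or is an end of an edge of multiplicity greater than $M$. The numbers of regions, of boundary nodes, and of their occurrences are all $O(B)$, where $B=N/\sqrt r\le N/\log^{t+1}N$. By planarity, $O(B)$ pairs of boundary nodes are adjacent. We store these edges and their multiplicities explicitly. Deleting them from a region, along with the nodes that become isolated, leaves a \emph{piece}.

Present each nonempty piece by Lemma~\ref{lem:exist}, turn it into a valid tree by Lemma~\ref{lem:local}, and store it by Lemma~\ref{lem:store}. Take $\alpha$ and $\beta$ from Lemma~\ref{lem:weights}. By Theorem~\ref{thm:count}, there are at most $\poly(r)\,2^{\alpha k+\beta l}$ presentations with $k$ nodes and $l$ edges. So a piece with $k_i$ nodes and $l_i$ edges takes $\alpha k_i+\beta l_i+O(\log N)$ bits.

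We have $\sum k_i\le n+O(B)$ and $\sum l_i\le m$. If $\beta<0$, then $G$ is simple, and also $\sum l_i\ge m-O(B)$. Since $\alpha\ge0$ and both $\alpha$ and $|\beta|$ are $O(\log r)$, the pieces take at most
\[
\alpha n+\beta m+O(B\log N)\le\log P(n,m)+O(N/\log^tN)
\]
bits. The tables take $N^{o(1)}$ bits. It remains to connect the pieces with $O(B)$ words.

Number the boundary nodes first, then the other nodes of the pieces in order, and finally the isolated nodes of $G$. Concatenate the local numberings of the pieces, and mark the occurrences of boundary nodes. Translating between global and local numbers then reduces to predecessor searches in three sorted arrays of $O(B)$ integers of magnitude $O(N)$. These hold the first positions of the pieces, the marked positions, and the numbers of unmarked positions preceding each mark.

For such an array, keep one copy of each value, with its last index, and bucket the values by their quotient by $r$. A bucket has at most $r$ remainders of $O(\log r)$ bits. Put them into a static search tree of fan-out $\lceil\log^{1/4}N\rceil$, whose vertices are searched by table lookup. This takes $O(B)$ words and $O(t)$ time per search.

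For each piece we store its address, and for each marked position its boundary node. For each boundary node we store its degree, its explicit edges, and its occurrences in pieces. A dictionary holds the adjacent pairs of boundary nodes. It also maps a boundary node and a piece to the local number of that node, if it occurs there. By~\cite{HMP}, the dictionary takes $O(B)$ words and $O(1)$ query time, and is built deterministically in $O(B\log B)=O(N)$ time.

A node of a piece that is not a boundary node has all its edges in that piece. Any query involving it therefore reduces to Lemma~\ref{lem:store} after translating node numbers. The adjacency of two boundary nodes and the degree of a boundary node are stored. To list the neighbors of a boundary node, go through its explicit edges and its occurrences. Each occurrence contributes at least one edge, so each neighbor costs $O(t)$ time.

All steps of the construction take $O(N)$ time in total. To decode $G$, expand the tree of each piece, run its program, identify the marked nodes, and add the explicit edges.
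\end{proof}

\end{document}
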